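\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{prob}{Problem}

\begin{document}

\title[Metrics with a linear and a cubic integral: a short proof]
{A short proof of the classification of surface metrics with a linear and a
cubic integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matveev and Shevchishin found the local normal forms of the Riemannian surfaces
whose geodesic flows are superintegrable with a linear and a cubic integral.
They also showed that, for non-constant curvature, the cubic integrals form a
space of dimension four. We give a short, self-contained proof of the whole
theorem. The conditions on a cubic integral reduce to one linear equation, and a
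comparison of pole orders shows that the variables separate in every solution of
that equation.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Definitions and statement of the problem}
Let $g$ be a Riemannian metric on a connected surface $M$, and let
$H=\frac12g^{ij}p_ip_j$. All objects are real and $C^\infty$. An \emph{integral}
is a function on $T^*M$ that is constant along the Hamiltonian flow of $H$. It
is \emph{linear}, or \emph{cubic}, if it is a homogeneous polynomial of degree
$1$, or $3$, on each cotangent plane. Functions are \emph{functionally
independent} if their differentials are linearly independent at some point. The
metric is \emph{superintegrable} if it has three functionally independent
integrals polynomial in the momenta.

A linear integral $L$ always gives the cubic integrals $L^3$ and $LH$. Which
metrics have further cubic integrals, and how many? The analogous question for
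quadratic integrals goes back to Koenigs \cite{Ko}. The cubic question was
answered by Matveev and Shevchishin \cite[Theorem 1.1]{MS}.

Their proof starts from an eigenvector of the operator $F\mapsto\{L,F\}$ on the
space of complex cubic integrals, which is finite-dimensional by \cite{Kr}. This
quickly gives an ODE with complex parameters. The long part is to show that the
parameters can be taken real and that no integral has been missed
\cite[\S\S4--5]{MS}. It uses analytic continuation, asymptotic series,
monodromy, and a partly computer-assisted exclusion of Jordan blocks.

Later, Valent, Duval and Shevchishin \cite{VDS} integrated the ODEs of the
theorem, and Novichkov \cite{No} and Valent \cite{Va} studied integrals of
higher degree. Dullin, Matveev, Palshin and Scapucci \cite{DMPS} recently
obtained the Zoll metrics of this class by an algebraic method, which begins
with the same eigenvector step. We know of no second proof of the full theorem.
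In the proof below, the eigenvector step and the long part are both replaced by
one elementary statement, Proposition \ref{sep}.

\subsection{Main result: the normal forms and their cubic integrals}
Following \cite{MS}, we consider metrics
\begin{equation}\label{metric}
g=h_x^{-2}(dx^2+dy^2),\qquad h=h(x),\quad h_x\ne0,\qquad L=p_y,
\end{equation}
on a rectangle in the $(x,y)$-plane. A \emph{Principal equation} is an equation
\begin{equation}\label{principal}
h_x\,(A_0h_x^2+\kappa A_0h^2-A_1h+A_2)=
\begin{cases}
A_3\frac{\sin\mu x}{\mu}+A_4\cos\mu x,&\kappa=\mu^2\quad\ \ \text{(i)},\\[2pt]
A_3\frac{\sinh\mu x}{\mu}+A_4\cosh\mu x,&\kappa=-\mu^2\ \ \ \text{(ii)},\\[2pt]
A_3x+A_4,&\kappa=0\qquad\text{(iii)},
\end{cases}
\end{equation}
with real constants $\mu>0$, $A_0,\dots,A_4$ and $(A_0,A_1,A_2)\ne(0,0,0)$.
Given such an equation, put
\begin{equation}\label{BN}
\begin{aligned}
q(h)&=\tfrac12(\kappa A_0h^2-A_1h+A_2),&\quad
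W&=\tfrac32A_0h_x^2+q(h),\\
B&=A_0h_x^3\,p_x^3+Wh_x\,p_xp_y^2,&
N&=-q'(h)h_x^2\,p_x^2p_y+Wh_{xx}\,p_y^3 .
\end{aligned}
\end{equation}
To each solution $\phi(y)$ of $\phi''=\kappa\phi$ we attach a cubic function
$F_\phi$. In cases (i) and (ii),
\begin{equation}\label{F12}
F_\phi=\phi B+\kappa^{-1}\phi'N .
\end{equation}
In case (iii), where $\phi=C_1+C_2y$,
\begin{equation}\label{F3}
\begin{gathered}
F_\phi=\phi B+\bigl(C_1y+\tfrac12C_2y^2\bigr)N-C_2K,\\
K=2A_0h\,LH+\tfrac14(A_3x^2+2A_4x)L^3 .
\end{gathered}
\end{equation}

\begin{thm}[Matveev--Shevchishin]\label{main}\leavevmode
\begin{enumerate}
\item[(a)] Suppose that $(M,g)$ has a linear integral $L$ and a cubic integral
$F$ such that $L,F,H$ are functionally independent. Then, near every point at
which $L$ is not zero on the cotangent plane, there are coordinates in which $g$
and $L$ have the form \eqref{metric} and $h$ satisfies a Principal equation.
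\item[(b)] Conversely, let $h$ satisfy a Principal equation. Then every $F_\phi$
is an integral of the metric \eqref{metric}. If $\phi$ is not constant, then
$L,F_\phi,H$ are functionally independent, so the metric is superintegrable in
all three cases.
\item[(c)] If the metric in \textup{(b)} has non-constant curvature, then each
of its cubic integrals equals $F_\phi+c_1L^3+c_2LH$ for some $\phi$ and some
constants $c_1,c_2$. The space of its cubic integrals has dimension $4$.
\end{enumerate}
\end{thm}

\begin{rem}\textbf{The formulas are those of \cite{MS}.}
Take $\phi=C_+e^{\mu y}+C_-e^{-\mu y}$ in case (i) and
$\phi=C_e\cos(\mu y+\phi_0)$ in case (ii). The functions $a_0,a_2$ of \cite{MS}
are the coefficients of $B$. Their $a_1,a_3$ are the coefficients of $N/\mu$ in
cases (i) and (ii), and of $-K$ in case (iii). In case (iii) one has
$N=A_1LH+\frac12A_3L^3$, see \S\ref{ode}. The condition $(A_0,A_1,A_2)\neq0$,
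implicit in \cite{MS}, only excludes the equation $0=0$.
\end{rem}

\begin{rem}\textbf{Part (c) is local.}
As in \cite[\S1.4 and Theorem 5.1]{MS}, it concerns the metric on the rectangle.
In the situation of (a), it makes no difference whether the curvature is assumed
non-constant on the rectangle or on $M$. We check this in \S\ref{supp}.
\end{rem}

\begin{rem}\textbf{Borrowed ideas.}
The form \eqref{metric}, the successive integration in Lemma \ref{pair}, and the
role of the operator $\partial_x^2+\kappa$ in \S\ref{ode} come from \cite{MS}.
The function $h$ is used as an independent variable in \cite{VDS}. Taking a
cyclic coordinate as time is classical; see \cite{GS} for a recent link between
oscillators and superintegrable metrics. Determining equations like
\eqref{five} are standard for one-dimensional potentials, see for example
\cite{GKNN}. The step that we believe to be new is Proposition \ref{sep}.
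\end{rem}

\section{The Principal equation and the scheme of the proof}

\subsection{Scheme of the proof}
With $h$ as position and $y$ as time, the geodesics obey Newton's equation with
potential $V=\frac12h_x^2$. Modulo $L^3$ and $LH$, a cubic integral is then
determined by a function $a(y)$ and a polynomial $Q$ of degree at most two in
$h$, subject to the single equation \eqref{key}. In Section \ref{uniq} we show
that, for non-constant curvature, $(a,Q)$ is always a function of $y$ times one
fixed pair. This gives the Principal equation and the bound on the dimension at
the same time.

\subsection{Geodesics as solutions of Newton's equation}\label{newton}
A linear integral $L$ is the same as a Killing field $\xi$. Through a point
where $\xi\neq0$ draw the geodesic orthogonal to $\xi$, with arc length $r$. It
stays orthogonal to $\xi$ because $L$ is conserved. Moving it by the flow of
$\xi$ for time $y$ gives $g=dr^2+\rho(r)^2dy^2$ and $L=p_y$. Setting
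$dx=dr/\rho$ and $dh=dx/\rho$, we obtain \eqref{metric}.

Since $h_x\ne0$, we may use $(h,y)$ as coordinates. They again range over a
rectangle. Define $V(h)$, $G(h)$ and $P$ by
\[
V=\tfrac12h_x^2,\qquad G'=V,\qquad P=h_xp_x .
\]
A prime denotes the derivative of a function of $h$ alone or of $y$ alone. Then
\[
\partial_x=h_x\partial_h,\qquad h_{xx}=V',\qquad h_{xxx}=h_xV'',\qquad
H=\tfrac12P^2+VL^2 .
\]
Let $D$ be the derivative along the geodesic flow, divided by $h_x^2$.
Hamilton's equations give $Dx=p_x$, $Dy=L$, $DL=0$ and
$Dp_x=-(h_{xx}/h_x)(p_x^2+p_y^2)$. Hence $Dh=P$ and $DP=-V'L^2$. In the
variables $(h,y,P,L)$ this says
\begin{equation}\label{D}
D=P\,\partial_h+L\,\partial_y-V'L^2\,\partial_P .
\end{equation}
The integrals are the solutions of $DF=0$.

The Gauss curvature is $R=h_xh_{xxx}-h_{xx}^2=2VV''-V'^2$, so $R'=2VV'''$. Thus
\begin{equation}\label{curv}
\text{the curvature is constant}\iff V'''\equiv0\iff G^{(4)}\equiv0 .
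\end{equation}

\subsection{One equation for all cubic integrals}
Write a cubic function as
\[
F=f_0P^3+f_1P^2L+f_2PL^2+f_3L^3,\qquad f_i=f_i(h,y).
\]
We call $(a,Q)=(f_0,\ f_2-3Vf_0)$ the \emph{pair} of $F$. It depends linearly
on $F$.

\begin{lem}\label{pair}
If $F$ is an integral, then $a=a(y)$ and $Q_{hh}=a''$. In particular $Q$ is a
polynomial of degree at most $2$ in $h$. Moreover,
\begin{equation}\label{key}
\tfrac32\,a\,(V^2)''+(QG)_{hhh}+Q_{yy}=0 .
\end{equation}
The integrals whose pair is zero are the linear combinations of $L^3$ and $LH$.
\end{lem}

\begin{proof}
By \eqref{D}, the five coefficients of $DF=0$ are
\begin{equation}\label{five}
\begin{gathered}
f_{0,h}=0,\qquad f_{1,h}=-f_{0,y},\qquad f_{2,h}=3V'f_0-f_{1,y},\\
f_{3,h}=2V'f_1-f_{2,y},\qquad f_{3,y}=V'f_2 .
\end{gathered}
\end{equation}
The first three give $a=a(y)$, $Q_h=-f_{1,y}$ and $Q_{hh}=a''$. The last two
give $(V'f_2)_h-2V'f_{1,y}+f_{2,yy}=0$. Substituting $f_2=3aV+Q$, we get
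\[
3a(VV')'+\bigl(QV''+3Q_hV'+3Q_{hh}V\bigr)+Q_{yy}=0 .
\]
By the Leibniz rule and $Q_{hhh}=0$, the bracket equals $(QG)_{hhh}$.

The pair is zero exactly when $f_0=f_2=0$. In that case \eqref{five} says that
$f_1$ and $f_3-2Vf_1$ are constant, that is, $F=2f_1LH+\mathrm{const}\cdot L^3$.
\end{proof}

\subsection{The Principal equation and its integrals}\label{ode}
Let $\kappa,A_0,A_1,A_2$ be real constants and define $q$ by \eqref{BN}, so that
$q''=\kappa A_0$. Denote the left side of \eqref{principal} by
\[
S=2h_x(A_0V+q).
\]
Then $h$ satisfies \eqref{principal} for some real $A_3,A_4$ if and only if
$S_{xx}+\kappa S=0$. We have
\begin{equation}\label{Sx}
\tfrac12S_x=3A_0VV'+qV'+2q'V=WV'+2q'V .
\end{equation}
Differentiate once more and add $\frac12\kappa S=h_x(q''V+\kappa q)$. The result
is
\begin{equation}\label{Sxx}
S_{xx}+\kappa S=2h_x\Bigl[\tfrac32A_0(V^2)''+(qG)'''+\kappa q\Bigr].
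\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Using $W=3A_0V+q$ and \eqref{Sx}, write $B$ and $N$ in two ways:
\begin{align*}
B&=A_0P^3+WPL^2=2A_0PH+\tfrac12S\,p_xL^2,\\
N&=-q'P^2L+WV'L^3=-2q'LH+\tfrac12S_xL^3 .
\end{align*}
Apply $D$ to the first expression for $B$ and to the second expression for $N$.
Since $DH=DL=0$ and $S_{xx}=-\kappa S$, we obtain
\begin{align*}
DB&=q'P^2L^2-WV'L^4=-LN,\\
DN&=-2\kappa A_0PLH+\tfrac12S_{xx}\,p_xL^3=-\kappa LB .
\end{align*}
In cases (i) and (ii), therefore,
$DF_\phi=\phi'LB-\phi LN+\phi LN-\phi'LB=0$. In case (iii) we have
$S=A_3x+A_4$, so $N=A_1LH+\frac12A_3L^3$ and
\[
DK=2A_0PLH+\tfrac12S\,p_xL^3=LB .
\]
Hence $DF_\phi=C_2LB-\phi LN+\phi LN-C_2LB=0$.

The part of $F_\phi$ that is odd in $p_x$ is $\phi B$, and $B\not\equiv0$
because $(A_0,q)\ne(0,0)$. So $\partial_yF_\phi\not\equiv0$ if $\phi$ is not
constant. The Jacobian of $(H,L,F_\phi)$ with respect to $(p_x,p_y,y)$ equals
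$h_x^2p_x\,\partial_yF_\phi$, which proves functional independence.
\end{proof}

The odd part $\phi B$ also shows that
\begin{equation}\label{pairF}
\text{the pair of }F_\phi\text{ is }\phi(y)\cdot(A_0,q).
\end{equation}

\section{Separation of variables and uniqueness of the Principal
equation}\label{uniq}

\begin{prop}\label{sep}
Suppose that the metric \eqref{metric} has non-constant curvature and that some
cubic integral has a non-zero pair. Then there are real constants $\kappa,A_0$
and a real polynomial $q(h)$, with $q''=\kappa A_0$ and $(A_0,q)\neq(0,0)$, such
that the pair of every cubic integral has the form
\[
(a,Q)=\phi(y)\cdot(A_0,q),\qquad \phi''=\kappa\phi .
\]
\end{prop}

\begin{proof}
By \eqref{curv}, $G^{(4)}\not\equiv0$. Derivatives of order $(k)$ are taken in
$h$.

\smallskip\noindent
\textbf{Case 1: some integral has $a\not\equiv0$.}
Since $Q_{yy}$ has degree at most $2$ in $h$, differentiating \eqref{key} three
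times removes it:
\begin{equation}\label{six}
(QG)^{(6)}=-\tfrac32\,a\,(G'^2)^{(5)} .
\end{equation}
For the given integral choose $y_0$ with $a(y_0)\ne0$, and put
$q=Q(\cdot,y_0)/a(y_0)$. Then $\deg q\le2$ and
\begin{equation}\label{sixq}
(qG)^{(6)}=-\tfrac32\,(G'^2)^{(5)} .
\end{equation}

It follows that $G$ is not a rational function. Otherwise \eqref{sixq} would be
an identity between rational functions on $\mathbb C$. At a pole of $G$ of order
$m\ge1$, the right side would have a pole of order exactly $2m+7$, and the left
side one of order at most $m+6$. So $G$ would be a polynomial, of degree
$m\ge4$. But then the right side would have degree exactly $2m-7$, and the left
side degree at most $m-4<2m-7$.

Now let $(a,Q)$ be the pair of any cubic integral, and fix any $y$. By
\eqref{six} and \eqref{sixq}, the polynomial $r=Q(\cdot,y)-a(y)q$ satisfies
$(rG)^{(6)}=0$, so $rG$ is a polynomial. As $G$ is not rational, $r=0$. Thus
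$Q=aq$, and $Q_{hh}=a''$ becomes $a''=q''a$. The assertion holds with $A_0=1$,
$\kappa=q''$ and $\phi=a$.

\smallskip\noindent
\textbf{Case 2: every integral has $a\equiv0$.}
Now $Q$ has degree at most $1$ in $h$, and differentiating \eqref{key} twice
gives $(QG)^{(5)}=0$. The polynomials $r$ of degree at most $1$ with
$(rG)^{(5)}=0$ form a vector space. It cannot contain both $1$ and $h$, since
\[
(hG)^{(5)}-hG^{(5)}=5G^{(4)}\not\equiv0 .
\]
It is non-zero by hypothesis, so it is spanned by one polynomial $q$. Hence
$Q=\phi(y)q(h)$ for every integral. Fix $h_0$ with $q(h_0)\ne0$. At $h=h_0$,
equation \eqref{key} reads $\phi''=\kappa\phi$, where
$\kappa=-(qG)'''(h_0)/q(h_0)$ does not depend on the integral. The assertion
holds with $A_0=0$.
\end{proof}

\begin{rem}
Together with \eqref{pairF}, the proposition shows that for non-constant
curvature the Principal equation satisfied by $h$ is unique up to a constant
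factor. This is \cite[Theorem 4.1]{MS} for real data.
\end{rem}

\section{The number of cubic integrals. End of the proof}

\subsection{Proof of parts (a) and (c) of Theorem \ref{main}}
We first recall why a polynomial integral that vanishes over a non-empty open
subset of $M$ vanishes everywhere. Let $Z$ be the largest open set over which it
vanishes, and let $\Omega$ be a geodesically convex open set meeting $Z$. At
each point of $\Omega$, a non-empty open set of initial covectors gives
geodesics that reach $Z$. The integral vanishes on these covectors and, being a
polynomial, on the whole cotangent plane. So $\Omega\subset Z$. Hence $Z$ is
closed, and $Z=M$.

\begin{proof}[Proof of (a)]
Take the coordinates of \S\ref{newton}. If the curvature is constant on the
rectangle, then $V''=-\kappa$ is constant and $h_{xxx}+\kappa h_x=0$. So $h$
satisfies \eqref{principal} with $A_0=A_1=0$ and $A_2=1$.

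Suppose the curvature is not constant on the rectangle. The pair of $F$ is
non-zero. Otherwise $F=c_1L^3+c_2LH$ over the rectangle by Lemma \ref{pair},
hence over $M$, contrary to functional independence. By Proposition \ref{sep}
the pair equals $\phi\cdot(A_0,q)$, with $\phi''=\kappa\phi$ and
$\phi\not\equiv0$. Since $q''=\kappa A_0$, the polynomial $q$ has the form
\eqref{BN}, with $(A_0,A_1,A_2)\ne0$. Substituting the pair into \eqref{key} and
cancelling $\phi$ gives
\begin{equation}\label{odeV}
\tfrac32A_0(V^2)''+(qG)'''+\kappa q=0 .
\end{equation}
By \eqref{Sxx} this means $S_{xx}+\kappa S=0$. So $h$ satisfies the Principal
equation (i), (ii) or (iii), according to the sign of $\kappa$.
\end{proof}

\begin{proof}[Proof of (c)]
By (b) and \eqref{pairF}, the pairs of the integrals $F_\phi$ form a
two-dimensional space. By Proposition \ref{sep}, the pairs of all cubic
integrals form a space of dimension at most two. Hence every cubic integral has
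the same pair as exactly one $F_\phi$. By Lemma \ref{pair}, it differs from that
$F_\phi$ by a linear combination of $L^3$ and $LH$, and the dimension is
$2+2=4$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Supplement: constant curvature on an open set}\label{supp}
Under the hypothesis of (a), \emph{if the curvature is constant on a non-empty
open set, then it is constant on $M$}. This was not used above. Matveev
\cite{Ma} proves such a statement for integrals of any degree; here is a direct
argument in our case.

The zeros of a non-zero Killing field on a surface are isolated, so their
complement is connected and dense. It therefore suffices to treat one rectangle,
on which \eqref{odeV} holds by (a) and \eqref{Sxx}. Suppose that $V$ equals a
polynomial $V_0$ of degree at most $2$ on an interval with an interior point
$h_0$ of the $h$-range as an endpoint. We show that $V=V_0$ near $h_0$.

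Put $W_0=3A_0V_0+q$ and $E=\int_{h_0}^h(V-V_0)$. The function $E$ vanishes to
infinite order at $h_0$. The polynomial $V_0$ also solves \eqref{odeV}, which
for it can be written as
\[
(V_0''+\kappa)W_0+3V_0'W_0'=6A_0V_0'^2 .
\]
So wherever $W_0=W_0'=0$, we have $A_0V_0'=0$ and hence $q'=0$. Subtracting the
equations \eqref{odeV} for $V$ and $V_0$ and integrating twice gives
\[
\bigl(W_0+\tfrac32A_0E'\bigr)E'+q'E=0 .
\]
If $W_0\equiv0$, then $q'\equiv0$ and $A_0\ne0$, so $E'\equiv0$. Otherwise,
since $\deg W_0\le2$, the function $q'/W_0$ has at most a simple pole at $h_0$.
Thus $|E'|\le C|E|/|h-h_0|$ near $h_0$ for some constant $C$. Then
$E^2|h-h_0|^{-2C}$ does not increase as $h$ moves away from $h_0$, and it tends
to $0$ at $h_0$. So $E=0$ near $h_0$, as required.

\section{Conclusion}
Part (c) includes the case of Kruglikov's conjecture \cite{Kr} that was settled
in \cite{MS}: a metric of non-constant curvature with a Killing field has at
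most four independent cubic integrals. In the proof above this bound and the
normal forms have one source, the separation of variables in \eqref{key}. We
have not considered the second result of \cite{MS}, the extension of some of
these metrics to the sphere.

Formula \eqref{D} applies to integrals of any degree, but the reduction to the
single equation \eqref{key} is special to degree at most three.

\begin{prob}
Find an analogue of Proposition \ref{sep} for the integrals of higher degree
studied in \cite{No,Va}.
\end{prob}

\end{document}
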